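\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Nspl}{\mathcal{N}^{\rm spl}}
\newcommand{\Nred}{\mathcal{N}^{\rm spl}_{\rm red}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\sub}[1]{\overset{#1}{\subset}}

\begin{document}
\title[Splitting Rapoport--Zink spaces of arbitrary signature]{The basic locus of unitary splitting Rapoport--Zink spaces of arbitrary signature}
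\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the irreducible components of the basic locus of the ramified unitary splitting Rapoport--Zink space of signature $(n-s,s)$ at vertex stabilizer level. We construct components indexed by vertex lattices, compositions and Dyck words, and compute their dimensions. For fixed $s\geq3$ they account for all but $O(n^{s-2})$ orbits of components. This gives an asymptotic formula for the number of orbits, uniform in the level, with a main term of degree $s-1$. For odd $n$ we also classify, in every signature, all components of $\calZ$-type and of $\calY$-type.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
This paper concerns the reduction of unitary Shimura varieties at a ramified prime. Our aim is to describe the irreducible components of the basic locus of the splitting Rapoport--Zink (RZ) space when the level is the stabilizer of a vertex lattice and the signature is arbitrary.

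In signature $(n-1,1)$ the basic locus has a Bruhat--Tits (BT) stratification. This is due to Rapoport--Terstiege--Wilson \cite{RTW} at self-dual level, to Wu \cite{Wu} at the levels of exotic good reduction, and to He--Luo--Shi \cite{HLS} at all vertex levels. The work closest to ours is that of Zachos--Zhao \cite{ZZ1} (see also \cite{ZZ2}). They show that the reduced splitting space is the union of strata $\calZ^{\rm spl}(\Lambda)$ and $\calY^{\rm spl}(\Lambda^\sharp)$, which are modified Deligne--Lusztig varieties, and they propose higher signatures as a next case.

In higher signature one does not expect such a stratification in general \cite{GHN}, and the first problem is to find the irreducible components. At hyperspecial and very special level this is studied by Xiao--Zhu \cite{XZ}, Nie \cite{Nie}, Zhou--Zhu \cite{ZhZh} and, for splitting models, van den Hove \cite{vdH}. Explicit descriptions are given in \cite{FI,FHI} for signature $(n-2,2)$ at an inert prime, and by Trentin \cite{Tr} for signature $(4,2)$ at a ramified prime and self-dual level. Most vertex levels are not special, and these results do not cover them.

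\subsection{}
We now state our results. Let $F/F_0$ be a ramified quadratic extension of $p$-adic fields, $p$ odd, with a uniformizer $\pi$ such that $\bar\pi=-\pi$. Fix integers $n\geq3$, $1\leq s\leq n/2$ and $0\leq h<n/2$, and put $m=\lfloor n/2\rfloor$. Let $\Nspl$ be the splitting RZ space of signature $(n-s,s)$ and type $2h$ (see \S\ref{secRZ}). Let $C$ be the hermitian space of the framing object, $m_0$ its Witt index, and $e=n-2m_0\in\{0,1,2\}$. The group $J={\rm U}(C)(F_0)$ acts on $\Nspl$.

A vertex lattice $\Lambda\subset C$ is called \emph{extreme} if its type is $0$ or $2m_0$. A \emph{profile of radius $d$} for $\Lambda$ is a tuple $\mathbf r=(r_0,\dots,r_d)$ of integers $r_v\geq3$ with
\[
\Big(\sum_{v\text{ even}}r_v,\ \sum_{v\text{ odd}}r_v\Big)=
\begin{cases}(m-h,\ h)&\text{if $\Lambda$ has type }0,\\ (h,\ m_0-h)&\text{if $\Lambda$ has type }2m_0.\end{cases}
\]
Put $\kappa=0$ if $d$ is even. If $d$ is odd, put $\kappa=n-2m-1$ in the first case and $\kappa=1-e$ in the second. A \emph{Dyck word} of length $2d$ has $d$ letters $+$ and $d$ letters $-$, and no initial segment with more $-$ than $+$. Let $j(w)$ be the number of letters $+$ in even positions of $w$.

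\begin{Theorem}\label{ThmA}
\begin{enumerate}
\item Let $1\leq d\leq s$. To an extreme lattice $\Lambda$, a profile $\mathbf r$ of radius $d$ and a Dyck word $w$ of length $2d$ is attached an irreducible component $\calW(\Lambda,\mathbf r,w)$ of $\Nred$, of dimension
\[
s(n-s)-\frac{d(n-d)-\kappa}{2}+\sum_{v\not\equiv d\ (2)}r_v-j(w).
\]
Different triples give different components, and $g\calW(\Lambda,\mathbf r,w)=\calW(g\Lambda,\mathbf r,w)$ for $g\in J$.
\item Let $s\geq3$. Apart from $O(n^{s-2})$ orbits under $J$, every irreducible component of $\Nred$ is of this form with $d=s$. The number of $J$-orbits of irreducible components is
\[
\frac{1}{s+1}\binom{2s}{s}\cdot\frac{h^{u}(\frac n2-h)^{u'}+h^{u'}(\frac n2-h)^{u}}{u!\,u'!}+O(n^{s-2}),
\]
where $u=\lfloor s/2\rfloor$ and $u'=s-1-u$. The implied constants depend only on $s$.
\end{enumerate}
\end{Theorem}

In particular, if $h/n$ stays away from $0$ and $\frac12$, the proportion of orbits described by (1) tends to $1$ as $n\to\infty$.

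Our second theorem has no error term. Let $M$ be the Dieudonn\'e lattice of a point and $\tau$ the Frobenius of $C\otimes_F\breve F$. Put
\begin{equation}\label{dab}
d=\len\frac{M+\tau M}{M},\quad a=\len\frac{M+\pi\tau M^\sharp}{M},\quad b=\len\frac{M^\sharp+\tau M}{M^\sharp}.
\end{equation}
Then $a+b\leq d\leq s$. We attach to a component the values at its general point. The components with $d=0$ are Grassmannians ${\rm Gr}(s,n)$. A component with $d\geq1$ is \emph{of $\calZ$-type} if $b=d$, and \emph{of $\calY$-type} if $a=d$. For $s=1$ these are the maximal strata $\calZ^{\rm spl}(\Lambda)$ and $\calY^{\rm spl}(\Lambda^\sharp)$ with $\Lambda$ not of type $2h$.

In a word in the letters $0,1,+,-$, the \emph{height} of an initial segment is its number of $+$ minus its number of $-$. The height of a letter $0$ or $1$ is that of the segment preceding it.

\begin{Theorem}\label{ThmB}
Let $n$ be odd and $1\leq d\leq s$. Consider the components with invariant $d$, and the words of length $m$ with $d$ signs.
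\begin{enumerate}
\item The $J$-orbits of components of $\calZ$-type are in bijection with the words having $h$ letters $1$, in which all heights are $\leq0$, every $0$ has height $0$, and every $1$ has the minimal height $-\alpha$. The dimension is $s(n-s)-\frac12d(n-d)+\alpha h$.
\item The $J$-orbits of components of $\calY$-type are in bijection with the words having $m-h$ letters $0$, in which all heights are $\geq0$, every $1$ has height $0$, and every $0$ has the maximal height $\beta$. The dimension is $s(n-s)-\frac12d(n-d)+\beta(m-h)$.
\end{enumerate}
\end{Theorem}

These results fall short of a complete list of components: we do not determine all of the $O(n^{s-2})$ remaining orbits. We also do not study how components intersect, or their scheme structure beyond perfection.

The proofs stratify a variety of galleries by their position relative to a rational point of the building, and analyze the strata with the Lang map. This method comes from \cite{GHKR,XZ,Nie}. Counting walls, and testing whether a folded path lifts to a geodesic, are ideas of Gaussent--Littelmann \cite{GL} and Kapovich--Millson \cite{KM}. Our spaces are not equidimensional, so the main difficulty is to decide which strata are components. This is done in Propositions \ref{open} and \ref{lower}.

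\section{Rapoport--Zink spaces}
\subsection{Preliminaries}\label{prelim}
Let $N=C\otimes_F\breve F$. A lattice $L\subset N$ is a vertex lattice if $\pi L^\sharp\subset L\subset L^\sharp$, and its type is $\len L^\sharp/L$. We identify lattices in $C$ with $\tau$-stable lattices in $N$, and call $\tau$-stable objects \emph{rational}. Put $L^{(2i)}=\pi^{-i}L$ and $L^{(2i+1)}=\pi^{-i}L^\sharp$. The space $V_0(L)=L^{(0)}/L^{(-1)}$ is orthogonal and $V_1(L)=L^{(1)}/L^{(0)}$ is symplectic. Isotropic subspaces of $V_0(L)$ correspond to vertex lattices contained in $L$, and those of $V_1(L)$ to vertex lattices containing $L$.

Choose a basis of $N$ made of mutually orthogonal hyperbolic pairs $\mathbf e_k,\mathbf f_k$ ($1\leq k\leq m$) and, for odd $n$, a vector $\mathbf e_0$ of unit norm. We may assume that $\tau$ fixes it, except that $\tau$ swaps $\mathbf e_m$ and $\mathbf f_m$ if $e=2$. For $x\in\ZZ^m$ let $L(x)$ be spanned by the $\pi^{\lceil x_k/2\rceil}\mathbf e_k$, the $\pi^{\lceil -x_k/2\rceil}\mathbf f_k$ and $\mathbf e_0$. This is a vertex lattice, and its type is twice the number of odd $x_k$.

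The complex of vertex lattices realizes the building of ${\rm U}(C)$ over $\breve F_0$, and the $L(x)$ are the integral points of the standard apartment $\RR^m$. The walls are
\[
x_k\pm x_l\in2\ZZ,\qquad x_k\in1+2\ZZ,\qquad\text{and, for odd $n$,}\quad x_k\in2\ZZ .
\]
The action of $\tau$ on $\RR^m$ is trivial, except that it negates $x_m$ if $e=2$. The group $J$ contains the translations by $2\ZZ^{m_0}$, and it is transitive on the rational vertex lattices of each type. The points $o_\calY=(0^m)$ and $o_\calZ=(1^{m_0},0^{m-m_0})$ give extreme lattices.

Any two vertex lattices have the form $L=L(y)$, $M=L(x)$ in a suitable basis. Then $(L+M)/(L\cap M)$ has length $\sum|x_k-y_k|$. Put $\rho(L,M)=\max|x_k-y_k|$. We have $\rho(L,M)\leq r$ if and only if $L^{(j-r)}\subset M^{(j)}$ for all $j$.

The space $V_\epsilon(L)$ contains a hyperbolic pair $\mathbf e_k,\mathbf f_k$ (rescaled) for each $k$ with $y_k\equiv\epsilon\pmod2$. For $\ell\geq1$ let $E^\epsilon_\ell=E^\epsilon_\ell(L,M)\subset V_\epsilon(L)$ be the isotropic subspace spanned by the $\mathbf f_k$ with $x_k-y_k\geq\ell$ and the $\mathbf e_k$ with $y_k-x_k\geq\ell$. For a lattice $A$ let $\gr_iA$ be the image of $A\cap L^{(i)}$ in $L^{(i)}/L^{(i-1)}$. With superscripts read modulo $2$, a check on each basis vector gives
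\begin{equation}\label{gr}
\gr_iM^{(j)}=E^i_{i-j}\quad(i>j),\qquad \gr_iM^{(j)}=(E^i_{j-i+1})^\perp\quad(i\leq j).
\end{equation}
So the $E^\epsilon_\ell$ do not depend on the basis, and each of them accounts for exactly one piece $\gr_iM$.

\subsection{Splitting RZ spaces}\label{secRZ}
We define $\Nspl$ by the moduli problem of \cite[Definition 2.3]{ZZ1}, with $\Fil^0(X)$ of rank $s$ instead of rank one (compare \cite{BH} for $h=0$). It classifies hermitian $O_F$-modules $X$ of rank $n$ and type $2h$, with a quasi-isogeny to a supersingular framing object that respects the polarizations, and with a local direct summand $\Fil^0(X)\subset\Fil(X)$ of rank $s$ such that
\[
(\iota(\pi)+\pi)\Fil(X)\subset\Fil^0(X),\qquad(\iota(\pi)-\pi)\Fil^0(X)=0 .
\]
Flatness of $\Nspl$ is neither claimed nor used. Our statements are topological, so we replace all varieties by their perfections.

Let $X_{\leq d}$ be the variety of vertex lattices $M$ of type $2h$ with $\pi M\subset\tau M\subset\pi^{-1}M$ and $\len(M+\tau M)/M\leq d$. The first condition says that $\rho(M,\tau M)\leq2$. Let $X_d$ be the open subset where the length equals $d$. Dieudonn\'e theory over perfect rings (see \cite[\S2]{ZZ1} and \cite[Proposition 3.11]{Zhu}) identifies $X$ with a lattice $M$, and $\Fil(X)$ with $\pi\tau^{-1}M/\pi^2M$. Writing $\Fil^0(X)=\pi^2\tau^{-1}L/\pi^2M$, we get
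\begin{equation}\label{lattices}
\Nred=\{(M,L)\mid M\in X_{\leq s},\ M+\tau M\subset L\subset\pi^{-1}(M\cap\tau M),\ \len L/M=s\}.
\end{equation}
Over $X_d$ this is a ${\rm Gr}(s-d,n-2d)$-bundle, of relative dimension $s(n-s)-d(n-d)$.

\subsection{A Bruhat--Tits covering}
For $d=1$ the next statement is the dichotomy between $\calZ$- and $\calY$-strata of \cite{HLS}. The existence of some bound is a theorem of Rapoport--Zink \cite{RZ}.

\begin{Proposition}\label{crucial}
For $M\in X_{\leq d}$ there is a rational vertex lattice $\Lambda$ such that no nonzero $E^\epsilon_\ell=E^\epsilon_\ell(\Lambda,M)$ is rational, and
\[
\sum_{\epsilon,\ell}\dim E^\epsilon_\ell/(E^\epsilon_\ell\cap\tau E^\epsilon_\ell)\leq\len M/(M\cap\tau M)\leq d .
\]
In particular $\rho(\Lambda,M)\leq d$.
\end{Proposition}
\begin{proof}
Choose $\Lambda$ minimizing the length of $(\Lambda+M)/(\Lambda\cap M)$. A nonzero rational $E^\epsilon_\ell$ would define a rational neighbor of $\Lambda$, obtained by moving some coordinates one unit towards $M$. This contradicts minimality. The inequality follows from (\ref{gr}) and the inclusions $\gr_i(M\cap\tau M)\subset\gr_iM\cap\tau\gr_iM$.
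\end{proof}

So the closed sets $\{\rho(\Lambda,\cdot)\leq d\}$ form a locally finite covering of $X_{\leq d}$, and each irreducible component is bounded in the building.

\section{Gallery models}
\subsection{Galleries}
\begin{Definition}
Let $a+b=d$, and let $M,M''$ have type $2h$. A \emph{gallery of type $(a,b)$} from $M$ to $M''$ consists of vertex lattices with inclusions of the indicated colengths
\[
Q\sub bM\sub aP,\qquad Q\sub aM'\sub bP,\qquad Q'\sub aM'\sub bP',\qquad Q'\sub bM''\sub aP' .
\]
The \emph{gallery model} $\calG_{a,b}$ is the variety of galleries with $M''=\tau M$.
\end{Definition}

We view a gallery as five points $y^0,\dots,y^4$ of the building: $M$, the midpoint of $[Q,P]$, $M'$, the midpoint of $[Q',P']$, and $M''$. Consecutive points lie in a common closed alcove, and each of the four \emph{steps} changes $d$ coordinates by $\pm\frac12$. The first two steps form the \emph{first move} and the last two the \emph{second move}. The gallery is \emph{straight} if it is a geodesic. Since the building is CAT(0), this can be tested at $y^1$, $y^2$ and $y^3$ separately.

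The galleries starting at a given $M$ form a tower of ordinary and isotropic Grassmannians. Adding their dimensions gives $d(n-d)$. This is also the number of pairs formed by a step and a wall that it leaves.

Two lattices $M,M''$ of type $2h$ with $\rho(M,M'')\leq2$ have invariants $d,a,b$, defined by (\ref{dab}) with $M''$ in place of $\tau M$. Put $c=d-a-b$. In a common apartment, $a$ odd and $b$ even coordinates of $M$ change by $\pm2$, and $c$ coordinates of each parity change by $\pm1$. Since $a$ and $b$ are lower semicontinuous, each locus with invariants $(a,b,0)$ is open in $X_d$.

\begin{Lemma}\label{unique}
Two lattices with invariants $(a,b,c)$ are joined by exactly one gallery of type $(a+c,b)$ and exactly one of type $(a,b+c)$. A gallery of type $(a,b)$ is straight if and only if its ends have invariants $(a,b,0)$.
\end{Lemma}
\begin{proof}
The chains of inclusions joining $M$ to $M''$ have total length $2d$, which is the length of $(M+M'')/(M\cap M'')$. So all lattices of the gallery lie between $M\cap M''$ and $M+M''$. For type $(a+c,b)$, comparing lengths in a common apartment gives successively
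\begin{gather*}
P=M^\sharp\cap(M+M''),\qquad P'=M''^\sharp\cap(M+M''),\\
M'=P\cap P',\qquad Q=M\cap M',\qquad Q'=M'\cap M''.
\end{gather*}
For type $(a,b+c)$ we get $Q=\pi M^\sharp+(M\cap M'')$, $Q'=\pi M''^\sharp+(M\cap M'')$, $M'=Q+Q'$, $P=M+M'$ and $P'=M'+M''$. These formulas do define galleries in the apartment, and for $c=0$ they give the segment $[M,M'']$. Conversely, a straight gallery moves $a$ odd and $b$ even coordinates by $\pm2$.
\end{proof}

The map $\calG_{a,b}\to X_{\leq d}$ is proper. Hence a component of $X_d$ with general invariants $(a,b,c)$ has a dense open subset which is homeomorphic to an open subset of $\calG_{a+c,b}$, and also to one of $\calG_{a,b+c}$. We call the resulting two components its \emph{lifts}.

\subsection{Passage to the splitting space}
\begin{Proposition}\label{split}
Every irreducible component of $\Nred$ is the closure of the preimage of a component $Z$ of $X_d$, for some $d\leq s$. Conversely, this closure is a component if $c=0$ at the general point of $Z$.
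\end{Proposition}
\begin{proof}
The first claim follows from (\ref{lattices}). For the second, fix $M$ and consider the pairs $(M'',L)$ satisfying (\ref{lattices}) with $M''$ in place of $\tau M$. The $M''$ with given invariants form an orbit of the stabilizer of $M$. By Lemma \ref{unique} it has dimension at most $d(n-d)$, with equality if $c=0$. So the pairs above it form a variety of dimension at most $s(n-s)$, with equality if $c=0$. By homogeneity, the closure of the locus with larger $d$ contains no fiber above an orbit with $c=0$. Pulling back along $M''=\tau M$, we see that the preimage of $X_d$ is open in $\Nred$ near the generic point of the preimage of $Z$.
\end{proof}

\section{Strata of the gallery models}
\subsection{Dimension}
A \emph{path} is a point $\gamma=(x^0,\dots,x^4)$ of $\calG=\calG_{a,b}$ lying in the standard apartment. Let $o\in\RR^m$ be fixed by $\tau$, with parahoric subgroup $K=K_o\subset{\rm U}(C)(\breve F_0)$ and finite Weyl group $W_o$. We use the standard structure theory of these groups \cite{BT,HR}, and work modulo a deep congruence subgroup. Put
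\[
\calG_o(\gamma)=\{y\in\calG\mid y^j\in Kx^j\text{ for all }j\}.
\]
A closed $\tau$-stable chamber of $W_o$ is a strict fundamental domain for $K$ acting on the building. Retracting onto it, we see that these locally closed strata cover $\calG$.

\begin{Lemma}\label{strata}
The stratum $\calG_o(\gamma)$ is a disjoint union of irreducible varieties permuted transitively by $K^\tau$. Its dimension is the number of pairs formed by a step $(x^{j-1},x^j)$ and a wall that it leaves, such that $o$ is not in the open half-space containing $x^j$.
\end{Lemma}
\begin{proof}
Let $H_j$ be the stabilizer of $x^j$ in $K$. The groups $H_j$ and $H_{j-1}\cap H_j$ are connected. By Lang's theorem
\[
\widetilde\calG=\{(g,h_0,\dots,h_4)\in K\times\textstyle\prod H_j\mid g^{-1}\tau(g)=h_0\cdots h_4\}
\]
is an \'etale $K^\tau$-torsor over $\prod H_j$. Map it to $\calG_o(\gamma)$ by $y^j=gh_0\cdots h_{j-1}x^j$. Consecutive points of a gallery lie in one closed alcove, so they can be moved together into the fundamental domain. Thus $(y^{j-1},y^j)\in K(x^{j-1},x^j)$ for every $y\in\calG_o(\gamma)$. It follows that our map is surjective, and is a torsor under $H_0\times\prod_{j\geq1}(H_{j-1}\cap H_j)$. As $\dim H_4=\dim H_0$, the dimension is $\sum_{j\geq1}\dim H_{j-1}/(H_{j-1}\cap H_j)$. The $j$-th term counts the affine roots that are nonnegative at $o$, zero at $x^{j-1}$ and negative at $x^j$.
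\end{proof}

\begin{Remark}\label{general}
For $1\leq j\leq3$ the triple $(y^{j-1},y^j,y^{j+1})$ is conjugate to $(x^{j-1},x^j,h_jx^{j+1})$. Likewise $(y^3,y^4,\tau y^1)$ is conjugate to $(x^3,x^4,h_4\tau(h_0)\tau x^1)$. At a general point of any component of the stratum, the $h_j$ are general.
\end{Remark}

\subsection{Irreducibility}
Let $o\in\{o_\calY,o_\calZ\}$. A path is \emph{dominant} if its points are fixed by $\tau$ and each $x^j-o$ has weakly decreasing nonnegative coordinates. It is \emph{tight} if moreover each of the equations $x_k=x_{k+1}$ ($k<m_0$) and $x_{m_0}=o_{m_0}$ holds at some $x^j$. When $e=0$ and $o=o_\calY$, we replace the last equation by $x_{m-1}=x_m=0$.

\begin{Lemma}\label{irred}
If $\gamma$ is tight, then $\calG_o(\gamma)$ is irreducible.
\end{Lemma}
\begin{proof}
Let $\Delta\subset K^\tau$ be the stabilizer of the component containing $\gamma$. The connected group $H_j$ is $\tau$-stable, and
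\[
g\longmapsto(gx^0,\dots,gx^j,\tau(g)x^{j+1},\dots,\tau(g)x^4)
\]
maps it into $\calG_o(\gamma)$. Hence $H_j^\tau\subset\Delta$.

The group $K^\tau$ is generated by its intersections with the minimal Levi subgroup and with the relative root subgroups. By dominance, the Levi part and the positive root parts lie in $H_0^\tau$. By tightness, each simple reflection of $W_o^\tau$ has a representative in some $H_j^\tau$. Every relative root is $W_o^\tau$-conjugate to a positive one. So $\Delta=K^\tau$.
\end{proof}

\subsection{Change of base point}\label{change}
Let $\varrho=(m_0,\dots,1,0^{m-m_0})$. Orient the walls so that $\varrho$ points to the positive side. For $e=2$ the walls $x_m\in1+2\ZZ$ remain unoriented. A path is \emph{in front of} $o$ if it lies strictly on the positive side of every oriented wall that has $o$ strictly on its positive side. It is then also in front of the point $o^-=o-\varepsilon\varrho$, for small $\varepsilon>0$. This point lies on no wall, and $\calG_{o^-}(\gamma)\subset\calG_o(\gamma)$. A dominant path is in front of its point $o$.

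Let $\gamma$ be in front of $o$. In Lemma \ref{strata} for $o^-$, an oriented wall is counted exactly when it is left in the positive direction. So $\dim\calG_{o^-}(\gamma)$ is independent of $o$. If $o_1^-\in o^--D$, where $D$ is the dominant cone, the Iwahori factorization writes $K_{o^-}$ as a product of a subgroup of $K_{o_1^-}$ and a subgroup fixing $\gamma$. Hence $\calG_{o^-}(\gamma)\subset\calG_{o_1^-}(\gamma)$.

Therefore the $J$-orbit $[\gamma]$ of the closure of a component of $\calG_{o^-}(\gamma)$ is independent of $o$. It does not change when $\gamma$ is translated by $2\ZZ^{m_0}$. We call $\gamma$ \emph{maximal} if $[\gamma]$ consists of irreducible components of $\calG$. In that case the closures of the components of $\calG_o(\gamma)$ also belong to $[\gamma]$.

Every component $Z$ of $\calG$ lies in some $[\gamma]$. Indeed, the retraction centered at the alcove of $o^-$ fixes the apartment and does not increase distances. So it sends $Z$ into a finite set of paths that is independent of $o$. All of these are in front of $o=-R\varrho$ for large $R$.

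\begin{Lemma}\label{sort}
Let $\gamma$ be maximal, and suppose that $x_k-x_l>-2$ on $\gamma$ for all $k<l\leq m_0$. Then a permutation of the first $m_0$ coordinates turns $\gamma$ into a path $\gamma'$ on which $x_1\geq\dots\geq x_{m_0}$, and $[\gamma']=[\gamma]$.
\end{Lemma}
\begin{proof}
Take $o=((-R)^{m_0},0^{m-m_0})$ with $R$ large and irrational. Then $W_o=S_{m_0}$ and $\gamma$ is in front of $o$. By maximality $\dim\calG_o(\gamma)=\dim\calG_{o^-}(\gamma)$. By Lemma \ref{strata}, no step goes from $x_k-x_l=0$ to $x_k-x_l<0$. This function returns to its initial value and cannot change sign within a step. So it is either always nonnegative or always negative on $\gamma$, which gives $\gamma'$. Finally $\calG_o(\gamma)=\calG_o(\gamma')$ contains $\calG_{o^-}(\gamma')$, and they have the same dimension.
\end{proof}

\section{Components of maximal radius}\label{secMax}
Let $d\geq1$, let $o\in\{o_\calY,o_\calZ\}$, and put $\Lambda=L(o)$. Let $V=V_0(\Lambda)$ in the first case and $V=V_1(\Lambda)$ in the second. The other space $V_\epsilon(\Lambda)$ has no rational isotropic line. Write $E_\ell(M)\subset V$ for the subspaces of \S\ref{prelim}. The \emph{values} of a point $x$ are the numbers $\nu_k=|x_k-o_k|$, where $k\leq m$ for $o_\calY$ and $k\leq m_0$ for $o_\calZ$.

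\subsection{Stretched paths}
An \emph{ascent at level $\ell$} changes one value from $\ell-1$ to $\ell$ during a move, and a \emph{descent} does the opposite. If both happen in the same move, the two values meet at $\ell-\frac12$, and we allow them to be exchanged there. A path is \emph{stretched} if
\begin{itemize}
\item it consists of exactly one ascent and one descent at each level $1,\dots,d$;
\item all its values are at most $d$;
\item $x_m=0$ on it, in case $e=2$ and $o=o_\calZ$.
\end{itemize}

\begin{Lemma}\label{dimension}
If $\gamma$ is stretched, then $\dim\calG_o(\gamma)=\frac12(d(n-d)+\kappa)+\mu$, where $\mu$ is the number of values $\nu_k\not\equiv d\pmod2$ that are at rest during the first move.
\end{Lemma}
\begin{proof}
Among the $d(n-d)$ pairs formed by a step and a wall that it leaves, give the sign $+$ to those counted in Lemma \ref{strata} and the sign $-$ to the others. We must show that the sum of the signs is $\kappa+2\mu$.

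First consider the walls that involve a single value. Let $\lambda(v)$ be the number of these on which a given value equals $v$. For $o_\calY$ it is $n-2m$ if $v$ is even and $1$ if $v$ is odd. For $o_\calZ$ it is $1$ if $v$ is even and $e$ if $v$ is odd. These walls contribute $\sum_{\ell=1}^d(\lambda(\ell-1)-\lambda(\ell))=\kappa$.

The other walls are the loci where $f=\nu_k+\nu_l$ or $f=|\nu_k-\nu_l|$ is even. Suppose that $f$ goes from $f_0$ to $f_0+\delta$ in a move. The contribution is $\delta/2$ if $|\delta|=2$, and $\delta/2+(-1)^{f_0}\delta/2$ if $|\delta|=1$. If $\delta=0$ it is $0$, except that an ascent and a descent at the same level contribute $1$. The terms $\delta/2$ add up to zero, because the multiset of values returns to its initial state.

The case $|\delta|=1$ arises from an ascent or descent at some level $\ell$ together with a value $v$ at rest. The remaining terms for such a pair add up to
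\[
\chi(\ell,v)=\begin{cases}(-1)^{\ell-1-v}&\text{if }v<\ell,\\0&\text{otherwise.}\end{cases}
\]
Note that $\sum_{\ell=1}^d\chi(\ell,v)$ is $1$ if $v\not\equiv d$ and $0$ otherwise. Also $\chi(\ell,\ell'-1)+\chi(\ell,\ell')$ is $1$ if $\ell=\ell'$ and $0$ otherwise.

Let $t$ be the number of levels whose ascent and descent both lie in the first move. The second move also has $t$ such levels. For either move, take the values at rest and add the pair $\{\ell-1,\ell\}$ for each of its $t$ levels. The resulting multiset $A$ is the same for both moves, and it has $\mu+t$ elements $\not\equiv d$. So the walls of the second kind contribute $2t+2(\mu+t)-4t=2\mu$.
\end{proof}

For a path of type $(a,b)$, the number $\mu$ equals $h-a$, $m-h-b$ or $m_0-h-b$, depending only on $o$ and the parity of $d$. We may therefore denote this dimension by $\delta(a,b)$. For fixed $d$ it is strictly monotone in $a$.

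\subsection{An open subset}
Let $X^\circ$ be the set of $M\in X_{\leq d}$ such that $\rho(\Lambda,M)\leq d$ and $E_d(M)$ is orthogonal to no rational isotropic line of $V$.

\begin{Proposition}\label{open}
The set $X^\circ$ is open in $X_{\leq d}$ and contained in $X_d$. Each of its irreducible components has general invariants of the form $(a,b,0)$, and dimension $\delta(a,b)$.
\end{Proposition}
\begin{proof}
Let $M\in X^\circ$, and let $\Lambda'$ be rational with $\rho(\Lambda',M)\leq d$. Apply $\gr_i$ to the inclusion $\Lambda'^{(i-1)}\subset M^{(i+d-1)}$. By (\ref{gr}) we get $E_1(\Lambda')\perp E_d(M)$. So the rational isotropic subspaces $E^0_1(\Lambda,\Lambda')$ and $E^1_1(\Lambda,\Lambda')$ both vanish, and $\Lambda'=\Lambda$.

Thus $X^\circ$ meets only one member of the locally finite closed covering given by Proposition \ref{crucial}. On that member, the class of $v\in\Lambda^{(i)}$ in $V$ is orthogonal to $E_d(M)$ if and only if $v\in M^{(i+d-1)}$. This is a closed condition, so $X^\circ$ is open.

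It also follows that $\Lambda$ is the lattice of Proposition \ref{crucial}. Hence none of $E_1(M),\dots,E_d(M)$ is rational, all other $E^\epsilon_\ell$ vanish, and $M\in X_d$.

We claim that every gallery from $M$ to $\tau M$ with $a+b=d$ lies in the stratum of a stretched path. In the graded piece belonging to $E_\ell$, put $n_\ell=\dim\gr P/\gr Q$ and $n'_\ell=\dim\gr P'/\gr Q'$. The subspaces $\gr M$ and $\gr\tau M$ are distinct and have the same dimension. The triangle inequality through $\gr M'$ gives $n_\ell+n'_\ell\geq2$. Since $P/Q$ and $P'/Q'$ both have length $d$, equality holds for all $\ell$, and the other graded pieces are constant along the gallery. So in the piece of $E_\ell$ exactly one dimension is added and one is removed. This proves the claim.

Now let $Z$ be a component of $X^\circ$ with general invariants $(a,b,c)$. Each of its two lifts is the closure of a component of a stretched stratum. Hence $\delta(a+c,b)=\dim Z=\delta(a,b+c)$, which forces $c=0$.
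\end{proof}

\subsection{Dyck words}
Let $\mathbf r$ be a profile of radius $d$, and let $w$ be any word with $d$ letters $+$ and $d$ letters $-$. List the descents at levels $d,\dots,1$, followed by the ascents at levels $1,\dots,d$. Perform the $i$-th of these in the first move if $w_i=+$, and in the second move otherwise. Starting from the point with $r_v$ values equal to $v$, we obtain a dominant stretched path $\gamma(\mathbf r,w)$. As $r_v\geq3$, each value $v$ is taken by a constant coordinate, and the value $0$ by at least two. So this path is tight.

\begin{Lemma}\label{dyck}
The general gallery in $\calG_o(\gamma(\mathbf r,w))$ is straight if and only if $w$ is a Dyck word.
\end{Lemma}
\begin{proof}
Straightness is an open condition, so by Remark \ref{general} we may treat $x^1,x^2,x^3$ separately. At $x^1$ and $x^3$ the path is straightened by exchanging the values that meet there. This is done by elements of $H_1$ and $H_3$.

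Let $M'=L(x^2)$. In each $V_\epsilon(M')$, the points $x^1$ and $x^3$ define isotropic coordinate subspaces $W$ and $W'$ of equal dimension. Straightness means that they are perfectly paired. The group $H_2$ acts through the parabolic subgroup that stabilizes the flags $I_v=E^\epsilon_v(M',\Lambda)$, $v\geq1$. Call a basis vector \emph{inward} if it lies in $I_1$, and \emph{outward} otherwise.
\begin{itemize}
\item In the first move, an ascent at level $\ell$ gives $W$ an inward vector of value $\ell$, and a descent gives it an outward vector of value $\ell-1$.
\item In the second move, a descent gives $W'$ an inward vector of value $\ell$, and an ascent gives it an outward vector of value $\ell-1$.
\end{itemize}

For $W$ and $h_2W'$ to be perfectly paired we need, for all $v\geq1$,
\begin{equation}\label{hall}
\dim W\cap I_v\leq\dim W'/(W'\cap I_v^\perp),\qquad\dim W'\cap I_v\leq\dim W/(W\cap I_v^\perp).
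\end{equation}
It suffices to consider the space $V_\epsilon(M')$ whose values have the parity of $v$. The first inequality then concerns the levels $\ell\geq v$. It says that the first-move ascents with $\ell\equiv v$ are at most as many as the second-move ascents with $\ell\not\equiv v$. Add the first-move ascents with $\ell\not\equiv v$ to both sides. The inequality becomes: at most half of the ascents at levels $\geq v$ lie in the first move. Likewise the second inequality says that at most half of the descents at levels $\geq v$ lie in the second move. Together these say that $w$ is a Dyck word.

Conversely, assume (\ref{hall}). Then the basis vectors of $W$ can be matched with those of $W'$ so that each inward vector has an outward partner of at least the same value. Since $r_v\geq2$, we can permute coordinates of equal value so that $W'$ uses no coordinate used by $W$. Let $(\xi,\xi')$ be a matched pair, with dual basis vectors $\xi^*,\xi'^*$. The root element
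\[
\xi'\mapsto\xi'+\xi^*,\qquad\xi\mapsto\xi\pm\xi'^*
\]
preserves the flag. These elements act on mutually orthogonal subspaces, and their product moves $W'$ to a subspace perfectly paired with $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(1)]
By Lemma \ref{irred}, the stratum $S=\calG_o(\gamma(\mathbf r,w))$ is irreducible. The group $K^\tau$ is transitive on the finitely many rational isotropic lines of $V$, and these span $V$. If $E_d(M)$ were orthogonal to one of them on all of $S$, it would therefore be zero, which is false. So the general point of $S$ maps to $X^\circ$. This holds whether or not $w$ is a Dyck word.

Now let $w$ be a Dyck word, and let $(a,b)$ be the type of the path. By Lemmas \ref{unique}, \ref{dimension} and \ref{dyck}, the image of $S$ has general invariants $(a,b,0)$ and dimension $\delta(a,b)$. The locus with these invariants is open. So Proposition \ref{open} shows that the image gives a component of $X_d$. Let $\calW(\Lambda,\mathbf r,w)$ be the component of $\Nred$ obtained from it by Proposition \ref{split}.

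The ascents and descents that start at a value $\not\equiv d$ are those in even positions. So $\mu=\sum_{v\not\equiv d}r_v-j(w)$, which gives the dimension.

The stabilizer of $\Lambda$ in $J$ preserves $S$. Indeed, it differs from $K^\tau$ at most by $-1$ for odd $n$, and at most by a reflection fixing the path for even $n$. So the definition extends equivariantly to all extreme lattices. The general point $M$ determines $d$. It determines $\Lambda$, as the only rational vertex lattice with $\rho(\Lambda,M)\leq d$. It also determines its gallery, and hence $\mathbf r$ and $w$.
\end{proof}

\section{Counting the irreducible components}
Call a path \emph{sorted} if $x_1\geq\dots\geq x_{m_0}$ on it. It has a \emph{gap} at $k<m_0$ if $x_k>x_{k+1}$ at all five points. Its \emph{constants} are the integers taken by those of the first $m_0$ coordinates that never move.

\begin{Lemma}\label{normal}
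Every $J$-orbit of components of $\calG_{a,b}$ equals $[\gamma]$ for a sorted path $\gamma$ with one of the following properties: its constants lie in a set of two consecutive integers, or no gap separates two constant coordinates.
\end{Lemma}
\begin{proof}
By translation, the orbit has a sorted representative, and we may assume that it has a constant coordinate. Choose a sorted representative and one of its constants $v$ so that $\sum|x_k-v|$, taken over the constant coordinates, is minimal. If there is a gap at $k$, Lemma \ref{sort} allows us to subtract $2$ from $x_1,\dots,x_k$, or to add $2$ to $x_{k+1},\dots,x_{m_0}$, and then to sort again.

Suppose that a gap separates the constant $v$ from a larger one. (The other case is symmetric.) By minimality, all constants above the gap equal $v+1$. Subtracting $2$ above the gap gives another minimal representative, in which $v$ is the largest constant. If a gap still separates two constant coordinates, then the first such gap has only the constant $v-1$ below it, again by minimality. So the constants are $v$ and $v-1$.
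\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(2)]
By Proposition \ref{split}, it suffices to bound the remaining orbits of components of the $X_d$ with $1\leq d\leq s$. Such an orbit is determined by one of its lifts, and hence by a path $\gamma$ as in Lemma \ref{normal}.

The total variation of all coordinates along $\gamma$ is $2d$. So at most $2d$ coordinates move, and we may assume that $m_0>2d$. Each of the first $m_0$ coordinates returns to its initial position. Hence the lengths of their ranges add up to at most $d$. When no gap separates the constant coordinates, these ranges cover the interval between the extreme constants. So in all cases the number $t$ of distinct constants is at most $d+1$. It is at most $\lfloor d/2\rfloor+1$ if all constants have the same parity.

Up to translation, $\gamma$ is determined by the multiplicities of its constants and by data taken from a finite set depending only on $d$. Given these data, the total multiplicities of the even and of the odd constants are fixed by $h$ and $m$. So there are $O(n^{t-2})$ paths in which both parities occur, and $O(n^{\lfloor d/2\rfloor})$ others. Since $s\geq3$, all cases except $d=s$, $t=s+1$ contribute $O(n^{s-2})$ orbits.

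Assume that $d=s$ and $t=s+1$. Then the estimates above are equalities. Thus $x_m=0$ on $\gamma$ if $e=2$, each moving coordinate lies between two consecutive constants, and its variation is twice the length of its range. Between two consecutive constants there is either one coordinate with a range of length $1$, or two with ranges of length $\frac12$. In the second case they move during the same move, since there is no gap.

Translate $\gamma$ so that its smallest constant is $0$ or $1$. Then it is dominant and stretched for $o=o_\calY$ or $o=o_\calZ$. The paths with some $r_v\leq2$ number $O(n^{s-2})$. The others have the form $\gamma(\mathbf r,w)$. By \S\ref{change}, our lift is then conjugate to the closure of $\calG_o(\gamma)$, whose general point maps to $X^\circ$. By Proposition \ref{open} and Lemma \ref{unique}, its general gallery is straight. So $w$ is a Dyck word by Lemma \ref{dyck}, and the component is some $\calW(\Lambda,\mathbf r,w)$.

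It remains to count these. There are $\frac1{s+1}\binom{2s}{s}$ Dyck words. A profile has $u+1$ entries of even index and $u'+1$ of odd index, with $u,u'\geq1$. An integer $0\leq y\leq n$ has $y^u/u!+O(n^{u-1})$ compositions into $u+1$ parts of size at least $3$. Adding the contributions of the two types of extreme lattices gives the formula.
\end{proof}

\begin{Remark}
The same formula holds for $X_{\leq s}$, which is the reduced locus of the wedge RZ space. Indeed, each component of $X_s$ is dense in a component of $X_{\leq s}$, and the other components come from the $X_d$ with $d<s$.
\end{Remark}

\section{Components of $\calZ$-type and of $\calY$-type}
In this section $n$ is odd. For $i,z\geq0$ with $i+d+z=m$, let $Y(i,d)$ be the variety of pairs of vertex lattices $(A,B)$, of types $2i$ and $2(i+d)$, such that $B\subset A\cap\tau A$. This is $\calG_{0,d}$ for the level $h=i$. Via $(M,M')=(B,\tau A)$ it is also $\calG_{d,0}$ for the level $h=i+d$.

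Let $U_1,U_2\subset V_0(A)$ be the isotropic subspaces corresponding to $B$ and $\tau^{-1}B$, and let $\alpha$ be the corank of the pairing between them. Let $\beta$ be the corank of the pairing between $A/B$ and $\tau A/B$ in $V_1(B)$. Both are upper semicontinuous. The gallery of type $(0,d)$ is straight if and only if $\beta=0$, and that of type $(d,0)$ if and only if $\alpha=0$.

\subsection{Words}
Up to translation, a path is a word $\omega$ with $i$ letters $1$, $z$ letters $0$ and $d$ signs. The letters $0,1,+,-$ mean that the $k$-th coordinates of $(A,B)$ are $(0,0)$, $(1,1)$, $(0,1)$, $(0,-1)$. Write $H$ for the height. Let $Y_\omega=\calG_{o^-}(\omega)$, for a point $o$ such that $\omega$ is in front of $o$.

\begin{Lemma}\label{words}
We have
\[
\dim Y_\omega=\tfrac12d(n-d)+\sum_{\text{\rm letters }0}H-\sum_{\text{\rm letters }1}H .
\]
At a general point of $Y_\omega$ we have $\alpha=-\min H$ and $\beta=\max H$.
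\end{Lemma}
\begin{proof}
Count the walls left in the positive direction. Each sign contributes $1$, and so does each pair of signs. A letter $0$ or $1$ and a later sign contribute $1$. The ordered pairs $(+,0)$ and $(-,1)$ contribute $2$, while $(-,0)$ and $(+,1)$ contribute $0$. This gives the dimension.

By Remark \ref{general}, $\alpha$ is the corank of the pairing between $U$ and $gU$. Here $U$ is spanned by the $\mathbf e_k$ with $\omega_k=-$ and the $\mathbf f_k$ with $\omega_k=+$. The element $g$ is general in the Borel subgroup that stabilizes the spans $I_k$ of the $\mathbf e_l\in V_0(A)$ with $l\leq k$. Comparing $\dim U\cap I_k$ with $\dim gU/(gU\cap I_k^\perp)$ gives $\alpha\geq-\min H$.

For the reverse inequality, match as many letters $-$ as possible with distinct earlier letters $+$. Exactly $-\min H$ letters $-$ remain unmatched. Exchanging the signs of a matched pair replaces $U$ by a limit of its translates under a root subgroup of the Borel subgroup. The same holds for changing an unmatched $+$ to $-$, because $n$ is odd. After all these changes, the pairing with $U$ has corank $-\min H$. The proof for $\beta$ is the same.
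\end{proof}

\subsection{A lower bound for the dimension}
\begin{Proposition}\label{lower}
An irreducible component $Z$ of $Y(i,d)$ with general coranks $\alpha,\beta$ has dimension at least $\frac12d(n-d)+\max(\alpha i,\beta z)$.
\end{Proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. For $d>0$, Lemma \ref{words} shows that $\alpha+\beta>0$. So it suffices to prove the bound with $\alpha i$ when $\alpha>0$, and the bound with $\beta z$ when $\beta>0$. We prove the first. The second follows by the same argument with the inclusions reversed and $V_0,V_1$ exchanged, since isotropic Grassmannians of ${\rm SO}_{2r+1}$ and ${\rm Sp}_{2r}$ have the same dimensions.

Let $(A,B)$ be a general point of $Z$. We may assume that it is a general point of some $Y_\omega$. The map $\tau$ induces a semilinear isometry $\varphi\colon U_2^\perp/U_2\to U_1^\perp/U_1$. Put $d'=d-\alpha$.

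\emph{Step 1: a point of $Y(m-d',d')$.} Choose an initial segment of $\omega$ of height $-\alpha$. Say that it has length $k$, with $t$ letters $+$ and $t+\alpha$ letters $-$. Let $I\subset V_0(A)$ be the transport of $I_k$ by $K_{o^-}$. For $j=1,2$ we have
\[
\dim U_j\cap I=t+\alpha,\qquad\dim U_j/(U_j\cap I^\perp)=t .
\]
Since $o^-$ is fixed by $\tau$, the map $\varphi$ matches the subspaces induced by $I$.

The rest of $\omega$, taken as a word on its own, has minimal height $0$. By the proof of Lemma \ref{words}, the subspaces $\bar U_1,\bar U_2$ induced on $I^\perp/I$ are therefore perfectly paired. So $\varphi$ induces a semilinear isometry of the odd-dimensional space $(\bar U_1+\bar U_2)^\perp$. By Lang's theorem it stabilizes a maximal isotropic subspace. Let $\widetilde I\subset I^\perp$ be the preimage of this subspace. It has dimension $z+2t+\alpha$.

The subspaces $L_j=(\widetilde I\cap U_j^\perp)+U_j$ are maximal isotropic, of dimension $z+d$, and $\varphi(L_2/U_2)=L_1/U_1$. Both contain $\widetilde I\cap U_1^\perp\cap U_2^\perp$, which has dimension at least $z+\alpha$. Let $W\subset L_1\cap L_2$ be any subspace of dimension $z+\alpha$. Then $W\cap U_j$ lies in the kernel of the pairing between $U_1$ and $U_2$, which has dimension $\alpha$. Hence
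\begin{equation}\label{W}
W+U_j=L_j,\qquad W=L_1\cap U_2^\perp .
\end{equation}
Let $A_0,B_0\subset A$ be the vertex lattices corresponding to $W$ and $L_1$. Then $\tau^{-1}B_0$ corresponds to $L_2$. So $(A_0,B_0)\in Y(m-d',d')$ and $B\cap\tau A_0=B_0$.

\emph{Step 2: counting equations.} Let $T$ be the variety of all quadruples with $(A_0,B_0)\in Y(m-d',d')$ and $(A,B)\in Y(i,d)$, such that $A_0\subset A$ and $B\cap\tau A_0=B_0$. It is built from $Y(m-d',d')$ as follows.
\begin{itemize}
\item Choose $A\supset A_0$ in an isotropic Grassmannian, of dimension $q$ say.
\item Choose $B$ between $B_0$ and $A$. This adds $zd$ to the dimension.
\item Require $B/B_0\perp\tau A_0/B_0$, which is $zd'$ equations. Require also $B\cap\tau A_0=B_0$, which is an open condition. Then $B+\tau A_0$ is a vertex lattice of type $2(i+\alpha)$.
\item Choose $A''\supset B+\tau A_0$ of type $2i$. This adds $2\alpha i+\frac12\alpha(\alpha+1)$.
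\item Require $A''=\tau A$. Both lattices contain $\tau A_0$, so this is locally $q$ equations.
\end{itemize}
By induction, every component of $T$ has dimension at least
\[
\tfrac12d'(n-d')+\alpha z+2\alpha i+\tfrac12\alpha(\alpha+1)=\tfrac12d(n-d)+\alpha i .
\]

\emph{Step 3: finiteness.} Every point of $T$ above our point $(A,B)$ satisfies (\ref{W}). So $L_2=(L_1\cap U_2^\perp)+U_2$ is an algebraic function of $L_1$, while $L_1/U_1=\varphi(L_2/U_2)$. Thus $L_2$ is a fixed point of a morphism with zero differential, and the fiber is finite. Hence a component of $T$ through the point of Step 1 has an image of the same dimension. This image lies in $Z$, because $(A,B)$ lies on no other component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Proposition \ref{split} and Lemma \ref{unique}, the components of $\calZ$-type correspond to the components of $Y(h,d)$ with $\beta=0$. By Lemma \ref{words}, a word for such a component has all its heights in $[-\alpha,0]$. Its dimension is therefore at most $\frac12d(n-d)+\alpha h$, with equality exactly for the words in (1). Proposition \ref{lower} forces equality.

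Conversely, let $\omega$ be as in (1). A component of $Y(h,d)$ that contains a component of $Y_\omega$ has general coranks $\beta'=0$ and $\alpha'\leq\alpha$. So its dimension is at most $\dim Y_\omega$, and $\omega$ is maximal.

It remains to show that different words give different orbits. A word as in (1) contains none of the adjacent pairs $0+$, ${+}1$, $1-$, ${-}0$, $01$, $10$. We can therefore translate it to a sorted path $\gamma$ without gaps, whose last coordinate has minimum $0$ or $1$. This path is tight for $o=o_\calY$ or $o=o_\calZ$. By Lemma \ref{irred}, the closure $Z$ of $\calG_o(\gamma)$ is a single component.

The stabilizer of $Z$ in $J$ is bounded, so it fixes a point of the building of $J$. It contains $K_o^\tau$, whose only fixed point is $o$. Thus $Z$ determines $o$. Since the full stabilizer of $o$ is $\pm K_o$, the orbit of $Z$ determines $\gamma$, and hence $\omega$.

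Adding the fiber dimension $s(n-s)-d(n-d)$ proves (1). Part (2) follows in the same way from the components of $Y(h-d,d)$ with $\alpha=0$.
\end{proof}

\end{document}
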